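\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\limp}{\Rightarrow}
\newcommand{\dpi}{\mathrm{\Pi}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\rep}{\mathrel{\triangleleft}}
\newcommand{\R}[1]{\mathcal{T}_{#1}}
\newcommand{\RR}[1]{\mathcal{T}_{\mathrm{#1}}}
\newcommand{\tup}[1]{\boldsymbol{#1}}

\begin{document}

\title{Soundness and Completeness of DHOL Tableaux:
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Soundness and Completeness of DHOL Tableaux}
\institute{}
\maketitle

\begin{abstract}
Niederhauser, Brown and Kaliszyk state that their tableau calculus for
dependently-typed higher-order logic (DHOL) refutes exactly the
inconsistent contexts. We show that both directions are false as printed,
and we give a short proof of a corrected theorem for the same calculus.
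Completeness holds once finitely many DHOL theorems are added to the
input. Soundness holds for theories which prove unique choice. The proof
consists of four lemmas and does not assume that the erasure from DHOL to
higher-order logic (HOL) is correct. Its main step interprets the erased
types inside DHOL, after which a HOL proof becomes a DHOL proof by
substitution.
\keywords{Tableaux \and Dependent Types \and Logical Relations}
\end{abstract}

\section{Introduction}

A dependent type may mention terms, as in the type $\mathsf{lst}\:n$ of
lists of length $n$. Rothgang, Rabe and Benzm\"uller~\cite{RRB23} obtained
DHOL by adding such types to classical HOL. They also defined an erasure
to HOL, which drops the term arguments of types and records them in
partial equivalence relations (PERs).

Niederhauser, Brown and Kaliszyk combined this erasure with native tableau
rules. Their main result \cite[Theorems~3 and~4]{NBK24} says that a
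well-formed context is \emph{d-refutable} if and only if it proves $\bot$
in DHOL. The proof uses one lemma for each of fourteen native rules and
three nested notions of refutability. Its hardest part, the correctness of
the erasure, is imported from \cite{RRB23}. There, soundness is argued by
transforming a HOL proof until it lies in the image of the erasure. The
recent extension to polymorphism \cite{RKR26} follows the same route.

We do not prove this theorem at its printed strength, because \emph{each
of its directions has a counterexample}. We prove it under one condition
on the theory for each direction.
\begin{itemize}
\item Completeness holds if the theory contains certain congruence
formulas. They are theorems of DHOL, so they can be added to any problem
without changing its meaning.
\item Soundness holds if the theory proves unique choice. This is a real
restriction. It is vacuous for HOL theories, it follows from description
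operators, and purely native refutations do not need it.
\end{itemize}
The proof is shorter for two reasons. All native rules, together with the
well-formedness of their conclusions, are handled by one argument about
consistent contexts. More importantly, the proof transformation
disappears: we find DHOL types which can serve as the erased types, and
substitute them into the HOL proof. The only substantial result we import
is the completeness of HOL tableaux.

Several ingredients have earlier sources. The left-to-right dependence of
alternatives in Lemma~\ref{lem:native} was observed in \cite{NBK24}.
Lemma~\ref{lem:model} is the usual PER argument and repairs the
completeness proof of \cite{RRB23}. Our representation relation is a
logical relation in the style of Friedman's partial
homomorphisms~\cite{F75}. Ranalter, Brown and Kaliszyk \cite{RBK24}
proposed proving soundness by turning DHOL models into HOL models, and our
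interpretation is a syntactic form of that plan. Henkin models without
descriptions go back to Andrews~\cite{A72}. A Henkin-style semantics for
DHOL due to Rabe is reported in \cite{BK26}; we have not seen that work
and do not use it.

Section~\ref{sec:pre} recalls DHOL and the erasure.
Section~\ref{sec:calc} presents the calculus and proves the corrected
theorem, and Section~\ref{sec:cex} contains the counterexamples.

\section{Preliminaries}\label{sec:pre}

\subsection{HOL and DHOL}

Types and terms are given by
\begin{align*}
A,B &::= o \mid a\:t_1\dots t_n \mid \dpi x\colon A.B\\
s,t &::= x \mid \lambda x\colon A.s \mid s\:t \mid \bot \mid \lnot s
 \mid s\limp t \mid s=_A t \mid \forall x\colon A.s
\end{align*}
A context $\Gamma$ is a finite list of declarations $x\colon A$ and
formulas. A theory $T$ may also declare base types
$a\colon\dpi\tup x\colon\tup A.\,\tp$, where $\tup x\colon\tup A$ stands
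for $x_1\colon A_1,\dots,x_n\colon A_n$. We write $A_i[\tup t]$ for
$A_i[x_1/t_1,\dots,x_{i-1}/t_{i-1}]$. A type is \emph{simple} if all its
base types have arity $0$, and HOL is the fragment in which all types are
simple. We use the abbreviations $\top=\lnot\bot$,
$s\land t=\lnot(s\limp\lnot t)$, $\exists$ and $\exists!$.

Fix a well-formed theory $T$. The rules of DHOL \cite[Fig.~1]{NBK24}
derive four judgments about expressions.
\begin{itemize}
\item $\Gamma\vdash A\:\tp$. The type $a\:\tup t$ is well-formed if
$t_i\colon A_i[\tup t]$ for all $i$. The rules for $o$ and $\dpi$ are the
usual ones.
\item $\Gamma\vdash A\equiv B$. We have $o\equiv o$, congruence for
$\dpi$, and $a\:\tup s\equiv a\:\tup t$ if all equations
$s_i=_{A_i[\tup s]}t_i$ are provable.
\item $\Gamma\vdash s\colon A$. There are the usual rules for names,
abstraction, application and connectives, and conversion along $\equiv$.
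In $s\limp t$, the formula $t$ is typed under the assumption $s$.
\item $\Gamma\vdash s$. We have axioms, assumptions and classical natural
deduction for $\bot,\lnot,\limp,\forall$. Equality satisfies reflexivity,
symmetry, $\beta$, $\eta$ and congruence for application, $\lambda$ and
$\forall$. From $s=_o t$ and $t$ we infer $s$, and from $s\:\bot$ and
$s\:\top$ we infer $\forall x\colon o.\,s\:x$. The rule \emph{nonempty}
discharges an unused variable of simple type.
\end{itemize}
General conversion and $o\equiv o$ are tacit in \cite{NBK24} and explicit
in \cite{RKR26}. Each judgment presupposes that its components are
well-formed. We count these presuppositions as premises, so induction
hypotheses apply to them. Like \cite{NBK24}, we freely use weakening,
substitution, inversion of typing and ordinary equational reasoning,
including propositional and functional extensionality. A context is
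\emph{consistent} if it is well-formed and does not prove $\bot$.

A \emph{Henkin model} of HOL has nonempty domains, two truth values, and
sets of functions at function types. The connectives have their usual
meaning, and every term has a value under every assignment.

\subsection{Erasure}

The erasure $\ov A$ of a type drops the arguments of base types and turns
$\dpi$ into $\to$. The erasure of terms commutes with all constructors,
except that
\[
\ov{s=_A t}\;=\;A^*\,\ov s\:\ov t\qquad\qquad
\ov{\forall x\colon A.s}\;=\;
\forall x\colon\ov A.\;A^*\,x\:x\limp\ov s .
\]
Here $o^*$ is equality, $(a\:\tup t)^*$ is
$a^*\,\ov{t_1}\dots\ov{t_n}$ for a new constant $a^*$, and
\[
(\dpi x\colon A.B)^*\,f\:g\;=\;
\forall x,y\colon\ov A.\;A^*\,x\:y\limp B^*\,(f\:x)\,(g\:y).
\]
A declaration $x\colon A$ is erased to $x\colon\ov A$ and the \emph{guard}
$A^*\,x\:x$. A base type declaration is erased to declarations of $a$ and
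$a^*$ and the axiom $a_{\mathsf{per}}$, which says that
$a^*\,\tup x\:u\:v$ always implies $u=v$. Erasure commutes with
substitution.

The simplification $\Phi$ of \cite{NBK24} exhaustively applies the
following rewrite rules, the first only for simple base types $a$:
\begin{align*}
a^*\,F\:G &\;\to\; F=G\\
\forall x,y.\;x=y\limp F\:x=G\:y &\;\to\; F=G\\
\forall x.\;x=x\limp F\:x &\;\to\; \forall x.\,F\:x
\end{align*}
We write $E(\Gamma)$ for the $\beta\eta$-normal form of
$\Phi(\ov T,\ov\Gamma)$. Two facts are immediate. The constants $a^*$ of
simple base types occur in no formula of $E(\Gamma)$. If they are defined
as equality, then $E(\Gamma)$ is equivalent to $\ov T,\ov\Gamma$.

\section{Tableau Calculus for DHOL}\label{sec:calc}

\subsection{Rules}

Figure~\ref{fig:rules} shows the \emph{native} rules. A step takes its
premises from $T,\Gamma$ and extends $\Gamma$ by one of the alternatives
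separated by bars. The side condition of $\R\forall$ is
$\Gamma\vdash t\colon A$. In $\RR{MAT}$ and $\RR{DEC}$ we have $n\geq1$,
the name $x$ has type $\dpi\tup y\colon\tup A.B$, and $s_i\neq t_i$ is
taken at type $A_i[\tup s]$. The two types in $\RR{CON}$ must be
syntactically equal. The normal form $[s]$ is computed with the $\beta$
and $\eta$ rules of DHOL, typing premises included, so it is provably
equal to $s$.

\begin{figure}[t]
\addtolength{\jot}{1ex}
\begin{gather*}
\R\lnot\ \frac{s,\lnot s}{\bot}\qquad
\R\neq\ \frac{s\neq_{a\tup t}s}{\bot}\qquad
\R{\lnot\lnot}\ \frac{\lnot\lnot s}{s}\qquad
\R\limp\ \frac{s\limp t}{\lnot s\mid t}\qquad
\R{\lnot\limp}\ \frac{\lnot(s\limp t)}{s,\lnot t}\\
\R\forall\ \frac{\forall x\colon A.s}{[s[x/t]]}\ t\colon A\qquad
\R{\lnot\forall}\ \frac{\lnot\forall x\colon A.s}
 {y\colon A,\lnot[s[x/y]]}\ y\text{ fresh}\qquad
\RR{BE}\ \frac{s\neq_o t}{s,\lnot t\mid\lnot s,t}\\
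\RR{BQ}\ \frac{s=_o t}{s,t\mid\lnot s,\lnot t}\qquad
\RR{FE}\ \frac{s\neq_{\dpi x\colon A.B}t}{\lnot[\forall x.\,sx=tx]}\qquad
\RR{FQ}\ \frac{s=_{\dpi x\colon A.B}t}{[\forall x.\,sx=tx]}\\
\RR{MAT}\ \frac{x\:\tup s,\ \lnot x\:\tup t}
 {s_1\neq t_1\mid\dots\mid s_n\neq t_n}\qquad
\RR{DEC}\ \frac{x\:\tup s\neq_{a\tup u}x\:\tup t}
 {s_1\neq t_1\mid\dots\mid s_n\neq t_n}\\
\RR{CON}\ \frac{s=_{a\tup t}t,\ u\neq_{a\tup t}v}
 {s\neq u,t\neq u\mid s\neq v,t\neq v}
\end{gather*}
\caption{Native rules. In $\RR{FE}$ and $\RR{FQ}$, $x$ is not free in $s$
or $t$.}\label{fig:rules}
\end{figure}

The \emph{HOL rules} are the same rules over simple types. As in the
original HOL calculus, instantiations may contain undeclared variables. We
cite the following result in the form recorded in
\cite[Section~3.1]{NBK24}.

\begin{theorem}[\cite{BS10,BB11}]\label{thm:hol}
A finite set of normal HOL formulas is refutable by the HOL rules if and
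only if it has no Henkin model.
\end{theorem}

\begin{definition}
A context $\Gamma$ is \emph{d-refutable} if $\bot\in T,\Gamma$, or
$E(\Gamma)$ is refutable by the HOL rules, or, inductively, all
alternatives of some native step from $\Gamma$ are d-refutable.
\end{definition}

This is d-refutability of the branch $(T,\Gamma,\cdot)$ in \cite{NBK24}.
We have merged the HOL phase with the preceding phase, which only copies
erased entries into a HOL context. As in the proofs of \cite{NBK24}, those
entries are understood to be simplified and normalized.

For a base type $a\colon\dpi\tup x\colon\tup A.\,\tp$, let
$a_{\mathsf{cong}}$ be the formula
\begin{multline*}
\forall x_1,y_1\colon A_1.\;x_1=y_1\limp\dots\limp
\forall x_n,y_n\colon A_n.\;x_n=y_n\limp{}\\
(\forall u\colon a\:\tup x.\;u=_{a\tup y}u)\land
(\forall u\colon a\:\tup y.\;u=_{a\tup x}u).
\end{multline*}
Its hypotheses give $a\:\tup x\equiv a\:\tup y$, so it is provable by
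reflexivity. Our two conditions on $T$ are the following.
\begin{description}
\item[(C)] $T$ contains $a_{\mathsf{cong}}$ whenever some argument type
$A_i$ of $a$ is a non-simple function type.
\item[(U)] In every context, $T$ proves all well-typed instances of
\[
(\forall x\colon A.\,\exists!y\colon B.\,\varphi)\limp
\exists f\colon(\dpi x\colon A.B).\,\forall x\colon A.\,\varphi[y/f\,x]
\]
in which $\dpi x\colon A.B$ is not simple.
\end{description}

\begin{remark}
Finitely many axioms suffice for (U). Suppose each base type has an
operator
$\delta_a\colon\dpi\tup x\colon\tup A.\,(a\:\tup x\to o)\to a\:\tup x$
with $\delta_a\,\tup x\,(\lambda v.\,v=u)=u$ for all $\tup x,u$. The
classical definitions $\delta_o\,p=p\:\top$ and
$\delta_{\dpi x\colon A.B}\,p=
\lambda x.\,\delta_B(\lambda y.\,\exists f.\,p\:f\land y=f\:x)$
extend this property to all types. Then
$f=\lambda x.\,\delta_B(\lambda y.\varphi)$ witnesses (U).
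\end{remark}

\subsection{Soundness}

We begin with the native rules, which need neither condition.

\begin{lemma}\label{lem:native}
Every native step from a consistent context has a consistent alternative.
\end{lemma}

\begin{proof}
A consistent context stays consistent when we add a provable formula, or
the negation of a well-typed unprovable formula, or a fresh witness for a
provable $\lnot\forall x\colon A.s$. The rules $\R\lnot$ and $\R\neq$
cannot apply. The rule $\R{\lnot\forall}$ adds a witness, and
$\R{\lnot\lnot}$, $\R{\lnot\limp}$, $\R\forall$, $\RR{FE}$ and $\RR{FQ}$
add provable formulas. For the branching rules we choose as follows.
\begin{itemize}
\item $\R\limp$: If $s$ is provable, so is $t$. Otherwise add $\lnot s$.
\item $\RR{BE}$, $\RR{BQ}$: Add $s$ if it is provable and $\lnot s$
otherwise. The second formula of that alternative is then provable.
\item $\RR{CON}$: If $s=u$ is provable, so are $s\neq v$ and $t\neq v$.
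Otherwise add $s\neq u$, which makes $t\neq u$ provable.
\item $\RR{MAT}$, $\RR{DEC}$: If all $s_i=t_i$ were provable, congruence
would give $x\:\tup s=x\:\tup t$, contradicting the premises. Take the
first unprovable one. The earlier equations give
$A_i[\tup s]\equiv A_i[\tup t]$, so it is well-typed. Add its negation.
\qed
\end{itemize}
\end{proof}

Applied to HOL, the lemma shows that a HOL theory refuted by the HOL rules
proves $\bot$. Undeclared variables do no harm, since declaring them
preserves consistency by the rule nonempty.

It remains to bring such a HOL proof back to DHOL. For the rest of this
subsection we assume (U) and reason \emph{inside} DHOL. Let $\wh a=a$ if
$a$ is simple, and otherwise let $\wh a$ be the closed type
\[
\wh a\;=\;\dpi\tup x\colon\tup A.\;a\:\tup x\to o .
\]
Let $\wh A$ result from $\ov A$ by replacing each $a$ with $\wh a$. We fix
a variable of each simple base type. From these variables, $\bot$ and
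constant functions we obtain a \emph{default} term of every type $\wh A$.

\begin{definition}
For $u\colon A$ and $U\colon\wh A$ we define the formula $u\rep_A U$, read
``$U$ represents $u$''. For $o$ and simple base types it is $u=U$.
Otherwise,
\begin{align*}
u\rep_{a\tup t}U\quad&\text{is}\quad
U=\bigl(\lambda\tup y\,z.\;
 y_1=t_1\land\dots\land y_n=t_n\land z=u\bigr),\\
f\rep_{\dpi x\colon A.B}F\quad&\text{is}\quad
\forall x\colon A,\,X\colon\wh A.\;\;x\rep_A X\limp f\:x\rep_B F\:X .
\end{align*}
\end{definition}

The equation $z=u$ is well-typed because of the equations to its left. The
definition commutes with substitution, and by congruence $A\equiv B$ makes
$\rep_A$ and $\rep_B$ equivalent. If $A$ is simple, then $\wh A=A$ and
$\rep_A$ is equality by extensionality.

\begin{lemma}\label{lem:rep}
For every type $A$, the following are provable.
\begin{itemize}
\item Totality: every $u\colon A$ has a representative.
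\item Uniqueness: $u\rep_A U$ and $v\rep_A U$ imply $u=v$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\ov A$ and strengthen totality: some formula singles
out exactly one \emph{canonical} representative of each $u$. Simple types
are trivial. An element of $a\:\tup t$ has exactly one representative, and
uniqueness follows by applying $U$ to $\tup t,u$.

Let $\dpi x\colon A.B$ be non-simple, so that $\wh A\to\wh B$ is
non-simple too. Suppose $f\rep F$ and $g\rep F$. Every $x$ has a
representative $X$, and $F\:X$ represents both $f\:x$ and $g\:x$. Hence
$f=g$. For totality, let $f$ be given. Each $X\colon\wh A$ represents at
most one $x$. Assign to $X$ the canonical representative of $f\:x$ if
there is such an $x$, and the default term otherwise. By (U) and
extensionality, exactly one function realizes this assignment. It
represents $f$, and we take it as canonical. \qed
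\end{proof}

Now we read HOL expressions in DHOL. Replace each base type $a$ by
$\wh a$, each name $x$ by a new name $\wh x$, and each $a^*$ by
\[
\lambda\tup X\,U\,V.\;\exists\tup x\colon\tup A.\;
\exists u\colon a\:\tup x.\;\;
x_1\rep X_1\land\dots\land x_n\rep X_n\land u\rep U\land u\rep V .
\]
This turns $\ov s$ into a term $\wh s$, and $A^*\,U\:V$ into a formula
$U\sim_A V$. For a context $\Delta$, let $\Delta^+$ extend it by the fixed
variables and, for every $x\colon A$ in $T,\Delta$, by
$\wh x\colon\wh A$ and the assumption $x\rep_A\wh x$.

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item If $\Delta\vdash A\:\tp$, then $\Delta^+$ proves that $U\sim_A V$
holds if and only if $U$ and $V$ represent a common element of $A$.
\item If $\Delta\vdash s\colon A$, then $\Delta^+\vdash s\rep_A\wh s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims by induction on derivations.

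(1) The case $o$ is trivial. For $a\:\tup t$, claim (2) gives
$t_i\rep\wh{t_i}$. By uniqueness, applied from left to right, $\tup t$ is
the only tuple $\tup x$ with $x_i\rep\wh{t_i}$ for all $i$. The claim is
then the definition of our replacement for $a^*$.

For $\dpi x\colon A.B$, the induction hypotheses show that $F\sim G$ is
equivalent to:
\begin{quote}
whenever $x\rep X$ and $x\rep Y$, some $y\colon B$ has $y\rep F\:X$ and
$y\rep G\:Y$.
\end{quote}
If $f\rep F$ and $f\rep G$, this holds with $y=f\:x$. Conversely, assume
it holds and fix $x$. By totality there is at least one pair $X,Y$. By
uniqueness, $y$ is determined by $X$ alone and also by $Y$ alone, so it
depends on neither. Thus (U) yields a function $f$ sending each $x$ to its
$y$, and $f\rep F$ and $f\rep G$. If the type is simple, the condition
says $F=G$ and we take $f=F$ instead.

(2) For names, the claim is an assumption of $\Delta^+$. Abstraction and
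application follow from the definition of $\rep$, and conversion from its
invariance under $\equiv$. For a formula $s$ we must show $s=_o\wh s$,
which is clear for $\bot$ and $\lnot$. For $s\limp t$ we have $s=\wh s$,
and $t=\wh t$ under the assumption $s$, which suffices. For $s=_A t$,
claim (1) and uniqueness make $\wh s\sim_A\wh t$ equivalent to $s=t$.
Finally, $\forall x\colon A.s$ becomes
$\forall\wh x.\;\wh x\sim_A\wh x\limp\wh s$. By (1) the guard says that
$\wh x$ represents some $x$. Every $x$ has a representative, and
$x\rep\wh x$ implies $s=\wh s$. So the two formulas are equivalent. \qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Let $T$ satisfy \textup{(U)}. If $\Gamma$ is well-formed and d-refutable,
then $\Gamma\vdash\bot$. Condition \textup{(U)} is not needed if the
refutation uses only native rules.
\end{theorem}

\begin{proof}
Suppose $\Gamma$ is consistent. By Lemma~\ref{lem:native}, the refutation
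has a consistent leaf $\Delta$. Since $\bot\notin T,\Delta$, the HOL rules
refute $E(\Delta)$, which settles the purely native case. Hence there is a
HOL proof of $\bot$ from $E(\Delta)$.

Apply our replacement to this proof. Instances of nonempty are justified
by the default terms, and every other HOL inference becomes a DHOL
inference. The hypotheses of the proof become provable in $\Delta^+$.
Indeed, consider first $\ov T,\ov\Delta$. Its axioms and assumptions are
covered by Lemma~\ref{lem:int}(2), and its guards by
Lemma~\ref{lem:int}(1). The axioms $a_{\mathsf{per}}$ hold because an
element of a base type has only one representative. For simple $a$, the
replacement of $a^*$ is equality, so $E(\Delta)$ follows as well.

Thus $\Delta^+\vdash\bot$. We discharge each $\wh x$ by totality and the
fixed variables by nonempty. This gives $\Delta\vdash\bot$, a
contradiction. \qed
\end{proof}

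The same proof works if (U) is added to DHOL as an axiom schema. So for
\emph{every} theory, the calculus is sound for DHOL with unique choice.

\subsection{Completeness}

Call a Henkin model of $\ov T$ \emph{regular} if it has two properties.
\begin{enumerate}
\item[(R1)] The relation $a^*$ is nonempty for every simple base type $a$.
\item[(R2)] For every base type, $a^*\,\tup d=a^*\,\tup e$ whenever, for
all $i$, the relation $A_i^*$ evaluated at $\tup d$ relates $d_i$ to $e_i$
and each of them to itself.
\end{enumerate}

\begin{lemma}\label{lem:model}
If $\ov T$ has a regular model, then $T$ does not prove $\bot$.
\end{lemma}

\begin{proof}
For an assignment $\gamma$, let $s_\gamma$ be the value of $\ov s$ and
$A_\gamma$ the relation defined by $A^*$. Write $\gamma\approx\delta$ over
$\Gamma$ if the assumptions of $\Gamma$ are true under both assignments
and, for every $x\colon A$ in $\Gamma$, the relation $A_\gamma=A_\delta$
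is a PER which relates $\gamma x$ to $\delta x$. This implies
$\gamma\approx\gamma$. By induction on derivations we show that for all
$\gamma\approx\delta$:
\[
\begin{array}{r@{\quad}l@{\quad\text{implies}\quad}l}
\text{(i)}&\Gamma\vdash A\:\tp & A_\gamma=A_\delta\text{ is a PER},\\
\text{(ii)}&\Gamma\vdash A\equiv B & A_\gamma=B_\gamma,\\
\text{(iii)}&\Gamma\vdash s\colon A &
 s_\gamma\mathrel{A_\gamma}s_\delta,\\
\text{(iv)}&\Gamma\vdash s & s_\gamma\text{ is true}.
\end{array}
\]
The lemma is (iv) for the empty context. Under a binder $x\colon A$ we use
that $d\mathrel{A_\gamma}e$ implies $\gamma[x/d]\approx\delta[x/e]$.

(i) The case $o$ is trivial. For $a\:\tup t$, the relation is contained in
the identity by $a_{\mathsf{per}}$, so it is a PER. It is the same under
$\gamma$ and $\delta$ by (iii) and (R2). For $\dpi x\colon A.B$ and
$d\mathrel{A_\gamma}e$, the relations $B_{\gamma[x/d]}$,
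$B_{\gamma[x/e]}$ and $B_{\delta[x/d]}$ are one and the same PER. Hence
the relation on functions is symmetric, transitive and the same under
$\gamma$ and $\delta$.

(ii) For base types use (iv) and (R2). The other cases are immediate.

(iii) Variables are covered by $\approx$, constants by their guards, and
conversion by (ii). Abstraction and application follow from the definition
of $(\dpi x\colon A.B)^*$. A formula must have the same value under
$\gamma$ and $\delta$, which is clear for $\bot$ and $\lnot$. For
$s\limp t$, either $s$ is false under both, or $\gamma\approx\delta$ over
$\Gamma,s$ and the hypothesis for $t$ applies. For $s=_A t$, use that
$A_\gamma=A_\delta$ is a PER relating $s_\gamma$ to $s_\delta$ and
$t_\gamma$ to $t_\delta$. For $\forall x\colon A.s$, both quantifiers
range over the domain of $A_\gamma$, and the bodies agree on it.

(iv) Axioms and assumptions are true. The propositional rules and the two
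rules for Booleans hold because $o^*$ is equality of truth values. The
quantifier rules hold because the domain of $A_\gamma$ contains $t_\gamma$
for every $t\colon A$, by (iii). For simple $A$ this domain is nonempty,
by (R1) and constant functions, which justifies the rule nonempty.
Reflexivity follows from (iii), and so do $\beta$ and $\eta$, whose two
sides have the same value. Symmetry follows from (i). Congruence for
application is the definition of $(\dpi x\colon A.B)^*$, and congruence
for $\forall$ follows from (ii). For congruence of $\lambda$ with premise
$t=_B t'$, let $d\mathrel{A_\gamma}e$. The premise relates
$t_{\gamma[x/d]}$ to $t'_{\gamma[x/d]}$, and (iii) relates the latter to
$t'_{\gamma[x/e]}$. Transitivity concludes the case. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:compl}
Let $T$ satisfy \textup{(C)}. If $\Gamma\vdash\bot$, then $\Gamma$ is
d-refutable.
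\end{theorem}

\begin{proof}
Otherwise $E(\Gamma)$ has a Henkin model by Theorem~\ref{thm:hol}.
Reinterpret $a^*$ as equality for every simple $a$. This gives a model of
$\ov T,\ov\Gamma$ which satisfies (R1).

To check (R2), note that $A_i^*$ is equality if $A_i$ is simple, and is
contained in equality if $A_i$ is a base type. If all arguments of $a$ are
of these kinds, then $\tup d=\tup e$. If not, $T$ contains
$a_{\mathsf{cong}}$. Its erasure says that $a^*\,\tup d$ and
$a^*\,\tup e$ relate the same elements to themselves, so they are equal by
$a_{\mathsf{per}}$. Now Lemma~\ref{lem:model}, applied to the theory
$T,\Gamma$, contradicts $\Gamma\vdash\bot$. \qed
\end{proof}

Conditions (U) and (C) served only to show that $E$ reflects and preserves
inconsistency. That is the assumption on which \cite{NBK24} rests
(Corollary~1 there). For any theory in which it holds, the printed theorem
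follows from Lemma~\ref{lem:native} and Theorem~\ref{thm:hol} alone.

\section{Case Study: Neither Condition Can Be Dropped}\label{sec:cex}

In both examples the context is empty.

\begin{example}[Inconsistent but not refutable]\label{exa:one}
Let $T$ consist of
\begin{gather*}
b\colon o\to\tp\qquad a\colon(b\:\bot\to o)\to\tp\qquad
f,g\colon b\:\bot\to o\qquad c,d\colon a\:f\\
f=g\qquad\qquad c=_{af}d\qquad\qquad d\neq_{ag}c .
\end{gather*}
The first axiom gives $a\:f\equiv a\:g$. So $T$ is well-formed and proves
$\bot$, and in particular it satisfies (U).

The rule $\RR{CON}$ does not apply, since $a\:f$ and $a\:g$ differ
syntactically. The only native step is $\RR{FQ}$, which adds
$\forall x\colon b\:\bot.\;f\:x=g\:x$. This formula cannot be
instantiated, because no term has erased type $b$. To see this, read $b$
as false, $a$ and $o$ as true, and $\to$ as implication. All declared
names then have true types, and the typing rules preserve this.

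The erasure, with or without the added formula, has a model. Give $a$ and
$b$ one element each and take full function spaces. Let $b^*$ be empty,
and let $f$ and $g$ be the two different predicates on $b$. Let $a^*f$ be
the identity and let $a^*g$ be empty. The guards of $f$ and $g$, the first
axiom and the added formula hold vacuously. The remaining formulas hold by
the choice of $a^*$. Hence $T$ is not d-refutable.
\end{example}

This refutes Theorem~4 of \cite{NBK24}, and also the completeness of the
erasure as quoted in Theorem~1 there. Nothing in the erasure forces $a^*$
to respect the PERs of its arguments.

\begin{example}[Refutable but consistent]\label{exa:two}
Let $T$ consist of
\begin{gather*}
\iota,\kappa\colon\tp\qquad a\colon o\to\tp\qquad h\colon\iota\to o\qquad
k\colon\dpi x\colon\iota.\,a\,(h\:x)\qquad p\colon a\:\top\to\kappa\\
\forall F\colon\iota\to\kappa.\;\lnot\forall x\colon\iota.\;\;
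h\:x=_o\top\;\limp\;F\:x=_\kappa p\,(k\:x).
\end{gather*}
The term $p\,(k\:x)$ is well-typed under the assumption $h\:x=\top$, and
(C) holds vacuously. The axiom says that this partial function has no
total extension. Erasure followed by $\Phi$ leaves the axiom unchanged.
But in HOL we may instantiate $F$ with $\lambda x.\,p\,(k\:x)$, after
which $\R{\lnot\forall}$, $\R{\lnot\limp}$ and $\R\neq$ close the branch.
So $T$ is d-refutable.

To prove $T$ consistent, we give a regular model of the unsimplified
erasure $\ov T$. Its domains are reflexive graphs. Each of
$\iota,\kappa,a$ is the path $1-2-3$ with loops, and the two truth values
are adjacent. A function type consists of all maps which preserve
adjacency. Two such maps are adjacent if they send adjacent arguments to
adjacent values. By induction on terms, every term has a value, and
adjacent assignments give adjacent values. The connectives cause no
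difficulty, since any two truth values are adjacent. So this is a Henkin
model, and for the same reason it contains all relations.

Let $k$ and $p$ be the identity map, and let $h$ be true exactly on
$\{1,3\}$. Let $\iota^*$ be the identity on $\{1,2,3\}$, let $\kappa^*$
and $a^*\top$ be the identity on $\{1,3\}$, and let $a^*\bot$ be the
identity on $\{2\}$. The guards, the axioms $a_{\mathsf{per}}$, (R1) and
(R2) all hold. A function $F$ which satisfies its guard maps the path into
$\{1,3\}$ and preserves adjacency, so it is constant. It cannot fix both
$1$ and $3$, so the erased axiom is true. By Lemma~\ref{lem:model}, $T$
does not prove $\bot$.
\end{example}

This refutes Theorem~3 and Corollary~1 of \cite{NBK24}. The error is in
the proof of Lemma~1 there, which treats every HOL term of a simple base
type as the erasure of a well-typed DHOL term. Without the assumption
$h\:x=\top$, the term $p\,(k\:x)$ is not such an erasure.

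\section{Conclusion}

For theories satisfying (C) and (U), a well-formed context is d-refutable
exactly when it proves $\bot$, and removing either condition makes the
statement false. Condition (C) can be enforced by preprocessing, while (U)
adds logical strength. Example~\ref{exa:two} depends on $\Phi$, so it
leaves open how far (U) can be weakened for the unsimplified erasure of
\cite{RRB23}.

\end{document}
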